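\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=black]{hyperref}
\usepackage[total={7in, 9in}]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{A short proof of the stable limit\\ for a particle model of semipushed fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
    We revisit the branching Brownian motion with absorption that Tourniaire proposed as a model of
    semipushed fronts. She proved that its rescaled population size converges to an $\alpha$-stable
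    continuous-state branching process. We give a short and self-contained proof of this theorem,
    including its version for general initial configurations. The FKPP equation of the system is a
    contraction in a weighted $\mathrm{L}^1$ space, and a slowly receding travelling wave solves it up
    to a negligible error. The branching mechanism is read off from the rate at which this wave loses
    mass. The proof uses no auxiliary barrier, no spectral decomposition and no moment beyond the first.
\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns the number of particles in a critical branching Brownian motion (BBM) on the half-line whose branching rate is increased near the absorbing boundary. The scaling limit of this quantity was found by Tourniaire \cite{T}. Our contribution is a simpler proof.

We recall the origin of the problem in Section \ref{sec:fronts} and the limiting process in Section \ref{sec:csbp}. The theorem is stated in Section \ref{sec:model}. Section \ref{sec:overview} explains the argument and Section \ref{sec:related} compares it with earlier ones.

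\subsection{Semipushed fronts}\label{sec:fronts}

Birzu, Hallatschek and Korolev \cite{BHK18,BHK21} predicted that noisy reaction-diffusion fronts go through three regimes as cooperation between individuals gets stronger. With $N$ the local population size, fluctuations become visible after a time $(\log N)^3$ for \emph{pulled} fronts and after a time $N$ for \emph{fully pushed} fronts. In between lie the \emph{semipushed} fronts, for which this time is a fractional power of $N$. The particle system of \cite{T} describes the tip of such a front, and the main result of that paper confirms the intermediate behaviour.

\begin{theorem}[\cite{T}, informal version]
    In the semipushed regime there is an exponent $\alpha\in(1,2)$ such that a population of $N$ particles, observed on the time scale $N^{\alpha-1}$, evolves like an $\alpha$-stable continuous-state branching process.
\end{theorem}

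\subsection{Continuous-state branching processes}\label{sec:csbp}

Let $\alpha\in(1,2)$ and $b>0$. The continuous-state branching process (CSBP) with branching mechanism $\theta\mapsto b\theta^\alpha$ is the Markov process $(\Xi_t)_{t\geq0}$ on $[0,\infty)$ such that, for $\theta\geq0$,
\begin{equation}\label{eq:csbp}
    \E\big[e^{-\theta\Xi_t}\,\big|\,\Xi_0\big]=e^{-u_t(\theta)\Xi_0},
    \qquad u_t(\theta)=\theta\left(1+(\alpha-1)bt\,\theta^{\alpha-1}\right)^{-1/(\alpha-1)}.
\end{equation}
Such a process is called $\alpha$-stable. The maps $u_t$ form the flow of the equation $\dot u=-bu^\alpha$, and
\begin{equation}\label{eq:scaling}
    N\,u_{tN^{\alpha-1}}(\theta/N)=u_t(\theta),\qquad N>0.
\end{equation}
For $c>0$, the process $c\,\Xi$ is again an $\alpha$-stable CSBP, with $b$ replaced by $c^{\alpha-1}b$.

\subsection{The model: assumptions and main result}\label{sec:model}

Particles move in $(0,\infty)$ as independent Brownian motions with drift $-\mu$ and are removed when they hit $0$. A particle at $x$ splits in two at rate
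\[
    r(x)=\frac12+\frac{\rho-1}{2}\mathbf 1_{x\leq1}.
\]
The positions at time $t$ are $(X_i(t))_{i\in\cN_t}$, and $N_t=|\cN_t|$. For $\rho>\rho_1:=1+\pi^2/4$, the drift $\mu>1$ is determined by
\begin{equation}\label{eq:mu}
    \gamma\cot\gamma=-\beta,\qquad\text{where}\quad \beta=\sqrt{\mu^2-1},\quad \gamma=\sqrt{\rho-\mu^2}\in(\pi/2,\pi),
\end{equation}
and we put
\[
    \alpha=\frac{\mu+\beta}{\mu-\beta}=(\mu+\beta)^2=(\mu-\beta)^{-2}.
\]
When $\gamma$ runs through $(\pi/2,\pi)$, the quantity $\beta=-\gamma\cot\gamma$ increases from $0$ to $\infty$, and $\rho=1+\beta^2+\gamma^2$ increases from $\rho_1$ to $\infty$. So $\mu$ is well defined and $\alpha$ increases continuously with $\rho$, from $1$ to $\infty$. Let $\rho_2$ be the value at which $\alpha=2$, that is $\mu=\frac34\sqrt2$. The semipushed regime is
\begin{equation}\tag{H$_{wp}$}\label{hwp}
    \rho_1<\rho<\rho_2,\qquad\text{or equivalently}\qquad 1<\alpha<2.
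\end{equation}

\begin{theorem}[{\cite[Theorem 1.2]{T}}]\label{th:main}
    Under \eqref{hwp}, start the BBM from $N$ particles at $1$ and let
    \begin{equation}\label{eq:sigma}
        \sigma=\frac{\rho\,(1+\beta)}{2\beta\gamma^2\left(\mu-\beta+e^{\mu}/\sqrt{\rho-1}\right)}.
    \end{equation}
    As $N\to\infty$, the process $(\sigma N_{tN^{\alpha-1}}/N)_{t>0}$ converges in the sense of finite-dimensional distributions to the CSBP started from $1$ with branching mechanism $b\theta^\alpha$. The constant $b>0$ is given in \eqref{eq:b}.
\end{theorem}

Theorem \ref{th:general} below allows general initial configurations and general weights on the particles. It also contains the two other limit theorems of \cite{T}; see Section \ref{sec:Z}.

\subsection{Overview of the proof}\label{sec:overview}

First moments of the BBM are governed by the operator $\cL=\frac12\partial_{xx}-\mu\partial_x+r$. Define
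\begin{equation}\label{eq:h}
    v(x)=\begin{cases}\sin(\gamma x)/\sin\gamma & x\leq1,\\ e^{-\beta(x-1)} & x\geq1,\end{cases}
    \qquad h(x)=e^{\mu(x-1)}v(x),\qquad \tilde h(x)=\frac{e^{-\mu(x-1)}v(x)}{\|v\|_2^2},
\end{equation}
where $\|v\|_2^2=\int_0^\infty v^2$. By \eqref{eq:mu}, these functions are $C^1$, and $\cL h=0$ on $(0,1)\cup(1,\infty)$. We measure functions with
\[
    \av f=\int_0^\infty f(x)\tilde h(x)\,dx,\qquad \|f\|=\av{|f|}.
\]
Clearly $\av h=1$. Using \eqref{eq:mu} and its consequence $\gamma/\sin\gamma=\sqrt{\rho-1}$, one finds
\[
    \|v\|_2^2=\frac{(\rho-1)(1+\beta)}{2\beta\gamma^2},\qquad
    \int_0^\infty e^{-\mu(x-1)}v(x)\,dx=\frac{e^\mu\sqrt{\rho-1}+(\rho-1)(\mu-\beta)}{\rho},
\]
so that $\av1=1/\sigma$. The exponent $\alpha$ appears through the identities
\begin{equation}\label{eq:tail}
    h(x)=e^{(\mu-\beta)(x-1)},\qquad \tilde h(x)=\|v\|_2^{-2}\,h(x)^{-\alpha},\qquad x\geq1.
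\end{equation}

Laplace functionals of the BBM are given by the FKPP equation $\partial_tw=\cL w-rw^2$ with $w(t,0)=0$. We have to follow its solution for a time of order $N^{\alpha-1}$, from initial data of order $1/N$. There are three steps.
\begin{enumerate}
    \item The equation is a contraction for $\|\cdot\|$. Its linear part conserves the mass $\av w$ and brings $w$ close to $ah$, where $a=\av w$.
    \item The nonlinear part removes mass at rate $\av{rw^2}$. We cannot substitute $ah$ for $w$ here, because $\av{h^2}=\infty$. We use instead a profile $U_a$ which equals $ah$ near $0$ and is a travelling wave of the homogeneous FKPP equation on $[2,\infty)$. A change of variables based on \eqref{eq:tail} gives $\av{rU_a^2}\sim ba^\alpha$.
    \item In a large fixed time $T$, the equation takes $U_a$ to $U_{u_T(a)}$, with an error which is a small fraction of $a-u_T(a)$. By contraction, the errors of successive steps at most add up. Their sum is a small fraction of $a$, however many steps are taken.
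\end{enumerate}

\subsection{Related work}\label{sec:related}

The proof in \cite{T} builds on the work of Berestycki, Berestycki and Schweinsberg \cite{BBS} and of Maillard and Schweinsberg \cite{MS} on constant branching rates. Particles are stopped at a second barrier at a distance of order $\log N$. This calls for the full spectrum of the operator on an interval, estimates on its heat kernel and Green function, and second moment bounds for three functionals. The offspring of a stopped particle is then controlled by Liu's theorem on the tail of additive martingales \cite{Liu}. None of these ingredients is needed here.

The closest later work is by Foutel-Rodier, Schertzer and Tourniaire \cite{FST}. They obtain the limiting genealogy in the semipushed regime from a spatial cutoff and the convergence of moments of all orders. Schertzer and Tourniaire \cite{ST} treat the fully pushed regime by a method of moments. These results on genealogies go beyond what we prove. The functions $h$, $\tilde h$ and the spine diffusion of Section \ref{sec:fm} appear in both papers, and \cite{FST} identifies the power-law relation between $h$ and $\tilde h$ as the source of the stable limit.

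The ideas that we combine have precedents. The link between BBM and the FKPP equation is classical \cite{INW,McK}. Reducing the nonlinear equation of a critical branching process to an ordinary differential equation for its mass is a standard method when $h$ is bounded; see \cite{AH,Pow}, and \cite{RSS} for stable branching. Composing a travelling wave with a solution of the linearised equation is the device by which Zlato\v s \cite{Z} constructs fronts in inhomogeneous media. Step 3 is the usual convergence argument for a stable and consistent numerical scheme, and an Euler scheme for the Laplace exponent is already used in \cite{MS,T}.

Besides textbook facts on diffusions and branching processes, we quote a single result: the existence of travelling waves for the homogeneous FKPP equation, stated in Section \ref{sec:wave}.

\subsection{Structure of the article and notation}

The three steps are carried out in Sections \ref{sec:semigroups}, \ref{sec:profile} and \ref{sec:steps}. The limit theorems are deduced in Section \ref{sec:cv}.

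Assumption \eqref{hwp} is in force throughout, and all functions are measurable. The letter $C$ stands for a finite constant, not always the same. It depends on $\rho$ alone, except in Section \ref{sec:cv}, where it may also depend on the fixed data of the statement being proved. We write $\Rightarrow$ for convergence in law and $\to_p$ for convergence in probability.

\section{BBM on the half-line: two semigroups}\label{sec:semigroups}

In this section we collect the properties of the linear and nonlinear semigroups of the BBM. Under $\E_x$, the process starts from one particle at $x$.

\subsection{First moment estimates}\label{sec:fm}

Let $B$ be a Brownian motion with drift $-\mu$ and let $\tau$ be its hitting time of $0$. By the many-to-one formula,
\[
    P_tf(x):=\E_x\Big[\sum_{i\in\cN_t}f(X_i(t))\Big]=\E_x\Big[e^{\int_0^tr(B_s)ds}f(B_t)\mathbf 1_{t<\tau}\Big].
\]

\begin{lemma}\label{lem:P} The semigroup $(P_t)$ has the following properties.
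    \begin{itemize}
        \item[(i)] $P_th=h$. If $\|f\|<\infty$, then $\av{P_tf}=\av f$ and $\|P_tf\|\leq\|f\|$.
        \item[(ii)] $P_t1\leq Ch$ for $t\geq1$, and $P_t1\leq C$ for $t\leq1$.
        \item[(iii)] If $|f|\leq1+h$, then
              \begin{align}
                  |P_tf(x)-\av fh(x)| & \leq C(1+x)h(x)/\sqrt t, && t\geq2,\ x>0,\label{eq:mix}\\
                  \|P_tf-\av fh\|     & \leq C/\sqrt t,          && t>0.\label{eq:mix1}
              \end{align}
    \end{itemize}
\end{lemma}

\begin{proof}
    Let $Y$ be the diffusion on $(0,\infty)$ with generator $\frac12\partial_{xx}+(v'/v)\partial_x$, called the spine. Its scale density $v^{-2}$ is integrable neither at $0$ nor at $\infty$, and its speed density is proportional to $v^2$. Hence $Y$ never leaves $(0,\infty)$ and has the invariant probability density $\Pi=v^2/\|v\|_2^2=h\tilde h$ (see \cite[Chapter 23]{Kal}). Since $\cL h=0$ and $h'/h-\mu=v'/v$, Girsanov's theorem gives
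    \[
        P_tf(x)=h(x)\,\E_x\big[(f/h)(Y_t)\big].
    \]
    This proves (i).

    For $t\leq1$ we have $P_t1\leq e^{\rho/2}$. Also $P_11(x)\leq e^{\rho/2}\,\mathbb P_x(\tau>1)\leq e^{\rho/2}(1\wedge x)\leq Ch(x)$. Applying $P_{t-1}$ to this inequality gives (ii).

    The drift $v'/v$ equals $\gamma\cot(\gamma x)$ on $(0,1]$ and $-\beta$ on $[1,\infty)$, so it is nonincreasing. Run two independent copies of $Y$ from $x>y$, and merge them when they meet. Until then, their difference is at most $x-y$ plus a Brownian motion of variance $2$. By the reflection principle, they are still apart at time $t$ with probability at most $(x-y)/\sqrt t$. Therefore, if $|f|\leq h$,
    \[
        \left|\frac{P_tf(x)}{h(x)}-\frac{P_tf(y)}{h(y)}\right|\leq\frac{2|x-y|}{\sqrt t},\qquad x,y>0.
    \]
    Integration against $\Pi(y)dy$, which has finite mean, yields \eqref{eq:mix} in this case. If $|f|\leq1+h$, we apply the same bound at time $t-1$ to $P_1f$, which satisfies $|P_1f|\leq Ch$ and $\av{P_1f}=\av f$. Finally, \eqref{eq:mix1} follows from \eqref{eq:mix} by integration when $t\geq2$, and from (i) when $t<2$.
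\end{proof}

\subsection{The FKPP semigroup}

For $f:(0,\infty)\to[0,1]$, let
\[
    S_tf(x)=1-\E_x\Big[\prod_{i\in\cN_t}\big(1-f(X_i(t))\big)\Big].
\]
The branching property gives $S_{t+s}=S_tS_s$. Decomposing at the first branching time gives the FKPP equation in its usual integral form \cite{INW,McK},
\begin{equation}\label{eq:mild}
    S_tf=P_tf-\int_0^tP_{t-s}\big(r\,(S_sf)^2\big)\,ds.
\end{equation}
In particular, $0\leq S_tf\leq1\wedge P_tf$.

\begin{lemma}[Contraction]\label{lem:S}
    For $f,g$ with values in $[0,1]$, we have $|S_tf-S_tg|\leq P_t|f-g|$ and $\|S_tf-S_tg\|\leq\|f-g\|$.
\end{lemma}
\begin{proof}
    For numbers in $[0,1]$, we have $|\prod p_i-\prod q_i|\leq\sum|p_i-q_i|$. This gives the first inequality, and the second follows by Lemma \ref{lem:P}(i).
\end{proof}

\section{BBM on the half-line: an almost stationary profile}\label{sec:profile}

We now construct the profiles $U_a$ and compute the rate at which they lose mass.

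\subsection{The travelling wave}\label{sec:wave}

We use the classical existence theorem for travelling waves of supercritical speed \cite{KPP}, in its probabilistic form \cite{Nev,Kyp}. \emph{For $\mu>1$, there is a random variable $W\geq0$ with mean $1$ such that, with $\phi(z)=1-\E[e^{-zW}]$, the function $\psi(x)=\phi(e^{(\mu-\beta)x})$ solves}
\begin{equation}\label{eq:wave}
    \tfrac12\psi''-\mu\psi'+\tfrac12\psi(1-\psi)=0\quad\text{on }\mathbb R.
\end{equation}
Here $W$ is the limit of the martingale $\sum_ie^{(\mu-\beta)X_i(t)}$ for the BBM on $\mathbb R$ started from $0$, with drift $-\mu$, branching rate $\frac12$ and no killing. The function $\phi$ is smooth and concave on $(0,\infty)$, and
\[
    0<\phi(z)\leq1\wedge z,\qquad 0\leq\phi'\leq1,\qquad\phi'(0+)=1.
\]
Since $\alpha<2$, we can define
\begin{equation}\label{eq:b}
    b=\frac{\mu+\beta}{2\|v\|_2^2}\int_0^\infty\frac{\phi(z)^2}{z^{1+\alpha}}\,dz\in(0,\infty).
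\end{equation}

\begin{lemma}\label{lem:phi}
    For $0<z\leq1$, we have $|\phi(z)-z|+z|\phi'(z)-1|+z^2|\phi''(z)|\leq Cz^\alpha$.
\end{lemma}
\begin{proof}
    Let $D=\phi-z\phi'$. In the variable $z$, Equation \eqref{eq:wave} reads $z^2\phi''=\alpha(\phi^2-D)$. As $D'=-z\phi''$, it follows that
    \[
        (z^{-\alpha}D)'=-\alpha z^{-1-\alpha}\phi^2.
    \]
    The right-hand side is integrable, so $|D|\leq Cz^\alpha$. Hence $|\phi''|\leq Cz^{\alpha-2}$ on $(0,1]$. Since $\alpha>1$, we can integrate this bound twice from $0$.
\end{proof}

\subsection{The profile $U_a$}

Fix a smooth function $\chi:[0,\infty)\to[0,1]$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For $0\leq a\leq1/h(2)$, define the profile and its residual by
\[
    U_a=(1-\chi)\,ah+\chi\,\phi(ah),\qquad R_a=\cL U_a-rU_a^2.
\]
The properties of $\phi$ give
\begin{equation}\label{eq:U}
    \phi(ah)\leq U_a\leq1\wedge ah,\qquad 0\leq\phi'(ah)h\leq\partial_aU_a\leq h.
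\end{equation}
By dominated convergence, as $a\to0$,
\begin{equation}\label{eq:dU}
    \|\partial_aU_a-h\|\to0,\qquad\text{and so}\qquad\|U_a-ah\|=o(a).
\end{equation}

\begin{lemma}\label{lem:R}
    We have $|R_a|\leq Ca^\alpha h$. Moreover, $\av{R_a}=-ba^\alpha+o(a^\alpha)$ as $a\to0$.
\end{lemma}
\begin{proof}
    Let $a>0$. On $(2,\infty)$, the function $U_a$ is a translate of $\psi$ by \eqref{eq:tail}, so $R_a=0$ there. On $(0,2)$, we use $\cL h=0$ to write
    \[
        R_a=\cL\big[\chi\,(\phi(ah)-ah)\big]-rU_a^2.
    \]
    The first term vanishes on $(0,1)$. On $(1,2)$, where $h\geq1$, its absolute value is at most $Ca^\alpha$ by Lemma \ref{lem:phi}. For the second term, $rU_a^2\leq Ca^2h$ on $(0,2)$. This proves the first claim.

    The function $U_a$ is bounded, $C^1$ and piecewise $C^2$, it vanishes at $0$, and $\cL U_a=R_a+rU_a^2$ is bounded. It\^o's formula thus gives
    \begin{equation}\label{eq:ito}
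        P_tU_a-U_a=\int_0^tP_{t-s}(\cL U_a)\,ds.
    \end{equation}
    Applying $\av\cdot$ and Lemma \ref{lem:P}(i), we get $\av{\cL U_a}=0$. By \eqref{eq:tail} and the change of variables $z=ah(x)$,
    \[
        -\av{R_a}=\av{rU_a^2}=O(a^2)+\frac1{2\|v\|_2^2}\int_2^\infty\frac{\phi(ah)^2}{h^{\alpha}}\,dx
        =O(a^2)+a^\alpha\,\frac{\mu+\beta}{2\|v\|_2^2}\int_{ah(2)}^\infty\frac{\phi(z)^2}{z^{1+\alpha}}\,dz.
    \]
    The second claim follows from \eqref{eq:b}.
\end{proof}

\begin{lemma}\label{lem:e}
    For all $t\geq0$, we have $|S_tU_a-U_a|\leq Cta^\alpha h$.
\end{lemma}
\begin{proof}
    Set $\Delta_t=S_tU_a-U_a$ and $V_t=r\,(S_tU_a+U_a)$. Adding \eqref{eq:mild} and \eqref{eq:ito}, we obtain
    \begin{equation}\label{eq:Delta}
        \Delta_t=\int_0^tP_{t-s}\big(R_a-V_s\Delta_s\big)\,ds.
    \end{equation}
    View this as a linear equation for $\Delta$, with bounded $V$ and $R_a$. By Gronwall's lemma, it has only one solution that is bounded on bounded time intervals. That solution is given by the Feynman--Kac formula
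    \[
        \Delta_t(x)=\E_x\left[\int_0^{t\wedge\tau}e^{\int_0^s(r-V_{t-s'})(B_{s'})\,ds'}R_a(B_s)\,ds\right].
    \]
    Since $V\geq0$, we get $|\Delta_t|\leq\int_0^tP_s|R_a|\,ds\leq Cta^\alpha h$ from Lemma \ref{lem:R} and $P_sh=h$.
\end{proof}

\section{Convergence to the CSBP: small time steps}\label{sec:steps}

We show here that $S_t$ acts on the profiles $U_a$ as the flow $u_t$ of \eqref{eq:csbp} acts on $a$, with $b$ given by \eqref{eq:b}. We begin with one step of fixed length $T$, which is short on the time scale of the CSBP.

\begin{proposition}\label{prop:step}
    For every $T>0$,
    \[
        \limsup_{a\to0}\frac{\|S_TU_a-U_{u_T(a)}\|}{a-u_T(a)}\leq\frac C{\sqrt T}.
    \]
\end{proposition}
\begin{proof}
    We fix $T$ and estimate the two terms of \eqref{eq:Delta} as $a\to0$. By Lemma \ref{lem:R} and \eqref{eq:mix1},
    \[
        \left\|\int_0^TP_{T-s}R_a\,ds-T\av{R_a}h\right\|\leq C\sqrt T\,a^\alpha.
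    \]
    Next, $S_sU_a\leq1\wedge P_s(ah)=1\wedge ah$, so that $V_s\leq\rho\,(1\wedge ah)$. By Lemma \ref{lem:e} and dominated convergence,
    \[
        \left\|\int_0^TP_{T-s}(V_s\Delta_s)\,ds\right\|\leq CT^2a^\alpha\av{(1\wedge ah)h}=o(a^\alpha).
    \]
    Inserting the value of $\av{R_a}$ from Lemma \ref{lem:R}, we find
    \[
        \|S_TU_a-U_a+bTa^\alpha h\|\leq C\sqrt T\,a^\alpha+o(a^\alpha).
    \]
    On the other hand, $a-u_T(a)\sim bTa^\alpha$, so that \eqref{eq:dU} gives $\|U_{u_T(a)}-U_a+bTa^\alpha h\|=o(a^\alpha)$. It remains to use the triangle inequality and divide by $a-u_T(a)$.
\end{proof}

\begin{cor}\label{cor:flow}
    As $a\to0$, we have $\sup_{t\geq0}\|S_tU_a-U_{u_t(a)}\|=o(a)$.
\end{cor}
\begin{proof}
    Let $\eta>0$. Choose $T$, and then $a_*>0$, so that the ratio in Proposition \ref{prop:step} is at most $\eta$ for all $a\leq a_*$. For such an $a$, the sequence $a_k=u_{kT}(a)$ is decreasing. By Lemma \ref{lem:S},
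    \[
        \|S_{nT}U_a-U_{a_n}\|\leq\sum_{k=0}^{n-1}\|S_TU_{a_k}-U_{a_{k+1}}\|\leq\eta\sum_{k=0}^{n-1}(a_k-a_{k+1})\leq\eta a.
    \]
    Now let $nT\leq t<(n+1)T$. Lemmas \ref{lem:S} and \ref{lem:e} give $\|S_tU_a-S_{nT}U_a\|\leq CTa^\alpha$, and \eqref{eq:U} gives $\|U_{u_t(a)}-U_{a_n}\|\leq bTa^\alpha$. Both bounds are $o(a)$, uniformly in $t$.
\end{proof}

\section{Convergence to the CSBP}\label{sec:cv}

In this section we prove the following extension of Theorem \ref{th:main}. The initial configuration is finite, possibly random, and depends on a real parameter $N\to\infty$.

\begin{theorem}\label{th:general}
    Assume \eqref{hwp}, and suppose that
    \begin{equation}\label{eq:IC}
        \xi_N:=\frac1N\sum_{i\in\cN_0}h(X_i(0))\Rightarrow\xi,\qquad\frac1N\max_{i\in\cN_0}h(X_i(0))\to_p0,
    \end{equation}
    for some finite random variable $\xi$. Let $\Xi$ be the CSBP with branching mechanism $b\theta^\alpha$ and $\Xi_0=\xi$. Let $f_N$ be functions such that $0\leq f_N\leq C(1+h)$ and $f_N\to f$ pointwise. Then the finite-dimensional distributions of
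    \[
        F^N_t:=\frac1N\sum_{i\in\cN_{tN^{\alpha-1}}}f_N\big(X_i(tN^{\alpha-1})\big),\qquad t>0,
    \]
    converge to those of $(\av f\,\Xi_t)_{t>0}$, jointly with $\xi_N\Rightarrow\Xi_0$.
\end{theorem}

\subsection{The Laplace functional}

We first extend Corollary \ref{cor:flow} to other small initial data, and turn it into a pointwise estimate.

\begin{proposition}\label{prop:laplace}
    Let $0\leq g_N\leq1\wedge\frac CN(1+h)$ and $0\leq g\leq C(1+h)$ be such that $\|Ng_N-g\|\to0$. Fix $t>0$, and set $G_N=S_{tN^{\alpha-1}}g_N$ and $\theta=u_t(\av g)$. Then
    \begin{itemize}
        \item[(i)] $NG_N\leq Ch$ for large $N$, and $\|NG_N-\theta h\|\to0$;
        \item[(ii)] if $\delta_N\to0$, then $NG_N/h\to\theta$ uniformly on $\{x>0:h(x)\leq\delta_NN\}$.
    \end{itemize}
\end{proposition}

\begin{proof}
    We prove (i) with $tN^{\alpha-1}$ replaced by any $s_N\sim tN^{\alpha-1}$. The upper bound follows from $S_{s_N}g_N\leq P_{s_N}g_N$ and Lemma \ref{lem:P}(i)--(ii). In the same way, $S_sg_N\leq1\wedge\frac CN(1+h)$ for all $s\geq0$. For fixed $T>0$, Equation \eqref{eq:mild} and dominated convergence then give
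    \[
        N\|S_Tg_N-P_Tg_N\|\leq CT\left\langle(1+h)\Big(1\wedge\frac{1+h}N\Big)\right\rangle\to0.
    \]
    Let $a=\av g/N$. By \eqref{eq:dU} and \eqref{eq:mix1},
    \[
        \limsup_{N\to\infty}N\|S_Tg_N-U_a\|\leq\|P_Tg-\av gh\|\leq C/\sqrt T.
    \]
    We apply $S_{s_N-T}$ to both functions. Lemma \ref{lem:S} and Corollary \ref{cor:flow} (which is not needed if $a=0$) show that
    \[
        \limsup_{N\to\infty}N\|S_{s_N}g_N-U_{u_{s_N-T}(a)}\|\leq C/\sqrt T.
    \]
    By \eqref{eq:scaling}, $Nu_{s_N-T}(a)\to\theta$, and so $\|NU_{u_{s_N-T}(a)}-\theta h\|\to0$ by \eqref{eq:dU}. Letting $T\to\infty$ proves (i).

    For (ii), let $T_N=N^{(\alpha-1)/2}$ and $s_N=tN^{\alpha-1}-T_N$. By the first part and \eqref{eq:U}--\eqref{eq:dU}, the function $d_N=N|S_{s_N}g_N-U_{\theta/N}|$ satisfies $d_N\leq Ch$ and $\av{d_N}\to0$. Lemma \ref{lem:S}, Equation \eqref{eq:mix} and Lemma \ref{lem:e} give
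    \begin{align*}
        N|G_N-U_{\theta/N}|(x) & \leq P_{T_N}d_N(x)+N|S_{T_N}U_{\theta/N}-U_{\theta/N}|(x)                      \\
                               & \leq\left(\av{d_N}+\frac{C(1+x)}{\sqrt{T_N}}+CT_NN^{1-\alpha}\right)h(x).
    \end{align*}
    On $\{h\leq\delta_NN\}$ we have $x\leq C\log N$, so the bracket tends to $0$ uniformly. On the same set, $NU_{\theta/N}/h\to\theta$ uniformly, by \eqref{eq:U} and $\phi'(0+)=1$.
\end{proof}

\subsection{The number of particles $N_t$}

\begin{proof}[Proof of Theorem \ref{th:general}]
    Fix $0=t_0<t_1<\dots<t_n$ and $\lambda_0,\dots,\lambda_n\geq0$. Starting from $G_{n+1,N}=0$ and $\theta_{n+1}=0$, define for $j=n,\dots,1$
    \[
        g_{j,N}=1-e^{-\lambda_jf_N/N}(1-G_{j+1,N}),\qquad G_{j,N}=S_{(t_j-t_{j-1})N^{\alpha-1}}\,g_{j,N},\qquad
        \theta_j=u_{t_j-t_{j-1}}\big(\lambda_j\av f+\theta_{j+1}\big).
    \]
    The branching property of the BBM and the Markov property of $\Xi$ give
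    \begin{equation}\label{eq:product}
        \E\Big[e^{-\sum_{j=1}^n\lambda_jF^N_{t_j}}\,\Big|\,(X_i(0))_{i\in\cN_0}\Big]=\prod_{i\in\cN_0}\big(1-G_{1,N}(X_i(0))\big),
        \qquad
        \E\Big[e^{-\sum_{j=1}^n\lambda_j\av f\Xi_{t_j}}\,\Big|\,\Xi_0\Big]=e^{-\theta_1\Xi_0}.
    \end{equation}

    Suppose that $NG_{j+1,N}\leq Ch$ for large $N$ and that $\|NG_{j+1,N}-\theta_{j+1}h\|\to0$, which is trivially true for $j=n$. Then $Ng_{j,N}\leq C(1+h)$, and $\|Ng_{j,N}-(\lambda_jf+\theta_{j+1}h)\|\to0$ by dominated convergence. Proposition \ref{prop:laplace} thus applies to $g_{j,N}$, with $\theta=\theta_j$ because $\av h=1$. Its part (i) lets us continue the induction down to $j=1$.

    By \eqref{eq:IC}, we can choose $\delta_N\to0$ so that, with probability tending to $1$, all the initial particles lie in $\{h\leq\delta_NN\}$. On this set, $G_{1,N}\leq C\delta_N$, and $G_{1,N}=(\theta_1+o(1))h/N$ uniformly by Proposition \ref{prop:laplace}(ii). Hence the product in \eqref{eq:product} equals $e^{-(\theta_1+o(1))\xi_N}$ with probability tending to $1$. We conclude that
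    \[
        \E\Big[e^{-\lambda_0\xi_N-\sum_{j=1}^n\lambda_jF^N_{t_j}}\Big]\longrightarrow\E\big[e^{-(\lambda_0+\theta_1)\xi}\big]
        =\E\Big[e^{-\lambda_0\Xi_0-\sum_{j=1}^n\lambda_j\av f\Xi_{t_j}}\Big].\qedhere
    \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
    Since $h(1)=1$, a configuration of $N$ particles at $1$ satisfies \eqref{eq:IC} with $\xi=1$. Apply Theorem \ref{th:general} to the constant functions $f_N=f=\sigma$, for which $\av f=1$.
\end{proof}

\subsection{The process $Z_t$}\label{sec:Z}

The general results of \cite[Section 7]{T} are phrased in terms of a level $L$ and a weighted sum $Z_t$. For completeness, we check that they are special cases of Theorem \ref{th:general}. Let $w_L$ be the positive Dirichlet eigenfunction of $\frac12\partial_{xx}+r$ on $[0,L]$, normalised so that $w_L(x)=\sinh(\beta_L(L-x))$ on $[1,L]$ for some $\beta_L>0$. Set
\[
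    z_L(x)=e^{\mu(x-L)}w_L(x)\mathbf 1_{x\leq L},\qquad Z_t=\sum_{i\in\cN_t}z_L(X_i(t)),\qquad\kappa=\tfrac12e^{\mu-\beta}.
\]

\begin{cor}\label{cor:Z}
    Suppose that $Z_0\Rightarrow Z$ and $L-\max_{i\in\cN_0}X_i(0)\to_p\infty$ as $L\to\infty$. Let $\Xi$ be the CSBP with branching mechanism $b\theta^\alpha$ and $\Xi_0=Z/\kappa$. Then, in the sense of finite-dimensional distributions,
    \[
        (Z_{te^{2\beta L}})_{t\geq0}\Rightarrow(\kappa\,\Xi_t)_{t\geq0}\qquad\text{and}\qquad
        \big(\sigma e^{-(\mu-\beta)L}N_{te^{2\beta L}}\big)_{t>0}\Rightarrow(\Xi_t)_{t>0}.
    \]
\end{cor}

\begin{proof}
    Take $N=e^{(\mu-\beta)L}$, so that $N^{\alpha-1}=e^{2\beta L}$. For $s$ near $\beta$, write $\gamma(s)=\sqrt{\rho-1-s^2}$. The function $\sinh(s(L-x))$ on $[1,L]$, continued on $[0,1]$ by a multiple of $\sin(\gamma(s)x)$, is an eigenfunction exactly when
    \[
        s+\gamma(s)\cot\gamma(s)=s\,\big(1-\coth(s(L-1))\big).
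    \]
    At $s=\beta$, the left-hand side vanishes and has derivative at least $1$. Near $\beta$, the right-hand side is uniformly $O(e^{-\beta L})$. So there is a root $\beta+O(e^{-\beta L})$. The corresponding eigenfunction is positive, hence this root is $\beta_L$. It follows that, uniformly in $x\in(0,L]$,
    \[
        Nz_L(x)=(1+o(1))\,\kappa h(x)\big(1-e^{-2\beta_L(L-x)}\big).
    \]
    The assumptions therefore imply \eqref{eq:IC} with $\xi=Z/\kappa$, as well as $Z_0-\kappa\xi_N\to_p0$. It remains to apply Theorem \ref{th:general} twice, with $f_N=Nz_L$ and $f=\kappa h$, and with $f_N=f=\sigma$.
\end{proof}

\begin{rem}
    We have computed the multiplicative constants independently, and they do not all agree with those printed in the arXiv version of \cite{T}. For instance, the formula given there for the normalisation in Theorem \ref{th:main} evaluates to $4e^\beta\sigma$. This factor comes from \cite[Section 7.2]{T}, where $1/\sinh(\beta_L(L-1))\sim2e^\beta e^{-\beta L}$ is replaced by $\frac12e^{-\beta L}$. As a check on \eqref{eq:sigma}, note that $\E_1[N_t]\to1/\sigma$ as $t\to\infty$, by \eqref{eq:mix}.
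\end{rem}

\end{document}
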